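# Crack theory for the statistics of slip at frictional interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A slip event at a frictional interface either stops or invades the system. De Geus and Wyart argued that disorder turns the threshold between these outcomes into a critical point, with power-law avalanches and a nucleation exponent $\nu=1/(1-\zeta)$, where $\zeta$ is the roughness exponent of slip. We treat this problem rigorously for a two-tip crack on a one-dimensional interface with long-range elasticity and a random stress drop. For $\zeta>1/2$ we prove their static scaling relations. We also show that the avalanche exponent $\tau$ depends on $\zeta$ alone, obeys $\tau\ge 2/(1+\zeta)$, and fixes the probability of a runaway. For $\zeta<1/2$ and positive toughness, power laws are absent and $\nu=2$. Uncorrelated disorder is exactly marginal, and we solve it asymptotically. A crack at threshold then reaches length $a$ with probability $\exp[-(1+o(1))\ln^3 a/(3\varpi^2)]$, where $\varpi=2.622\ldots$ is the lemniscate constant. The nucleation length exceeds the Griffith scale by a squared logarithm, whose prefactor we compute.

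## 1 Introduction

A slowly loaded frictional interface slips in bursts. Most stop by themselves, and a few become ruptures that cross the whole contact. The sizes of the former and the conditions for the latter matter both for earthquake statistics and for static friction.

On a homogeneous interface with velocity weakening, rate-and-state friction gives a threshold stress $\sigma^*$ above which a large slipping patch spreads [1,2]. On a disordered one, weakening turns large events into runaway cracks [3], and a Griffith argument suggests $\nu=2$ [4]. De Geus and Wyart [5] combined these views. They let the strength of a patch of size $A$ fluctuate as $A^{-\chi}$, with $\chi=1-\zeta$. For $\chi\le1$, they concluded that avalanches are power-law distributed at $\sigma^*$ and that $\nu=1/\chi$. Their scaling argument assumes a fixed probability of stopping each time an avalanche doubles, and it leaves $\tau$ unconstrained. Related work has since treated short-range elasticity [6] and mean-field models [7].

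Fracture mechanics offers another route. Rate-and-state ruptures behave as cracks at large scales [8], and a static energy balance predicts where laboratory ruptures stop [9]. For random stress, Rundle et al. [10] suggested that the value $1/2$ of the exponent of the integrated stress is critical for arrest. Ampuero et al. [11] studied arrest through the stress intensity factor, and crack models with fractal stress have been explored numerically [11,12]. Refs. [13,14] estimated propagation probabilities for a crack described by one coordinate, with a tip force that is white or fully correlated. To our knowledge, the statistics of a two-tip crack with the correlations imposed by elasticity have not been derived.

In this article we derive them for every $0<\zeta<1$. This proves the static predictions of [5] for such cracks, identifies $\zeta>1/2$ as their range of validity, and gives the laws that replace them outside it. The results are theorems about the crack model defined below, which ignores stress waves. Proofs are in the appendices.

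## 2 Crack theory for slip events

**Observables describing slip events.** An infinite one-dimensional interface is loaded at stress $\sigma=\sigma^*+\epsilon$. An event starts from a seed of length $A_0\ge1$, reaches an extension $A$, and produces a total slip $S$. It is an *avalanche* if $A<\infty$ and a *runaway* otherwise. We study three quantities:

- the tail $\Phi(a)=\mathbb P(A\ge a)$ at $\epsilon=0$;
- the runaway probability $\Pi=\mathbb P(A=\infty)$;
- the nucleation length $A_c$, which is the seed length at which $\Pi$ passes from near 0 to near 1.

With $P(S)\sim S^{-\tau}$, $S\sim A^{d_f}$ and $A_c\sim\epsilon^{-\nu}$, the static predictions of [5] are

$$d_f=1+\zeta,\qquad \nu=1/(1-\zeta).\tag{1}$$

**Observables describing the disorder.** Where the interface slips, its stress drops by $f(r)=\epsilon+\eta(r)$. The field $\eta$ is the fluctuation of the initial stress minus the sliding friction. It equals $\eta_j$ on the unit block $[j,j+1)$, with zero mean and unit variance.

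- For $\zeta\ne1/2$, $\eta_j=B(j+1)-B(j)$, where $B$ is a fractional Brownian motion of Hurst index $\zeta\in(0,1)$.
- For $\zeta=1/2$, the $\eta_j$ are independent with any common law satisfying $\Lambda(\lambda):=\ln\mathbb E e^{\lambda\eta_j}\le C\lambda^2$. Bounded and Gaussian laws are included.

In both cases the mean of $\eta$ over $A$ blocks has standard deviation $A^{-\chi}$, with $\chi=1-\zeta$. The slip that would relax $\eta$ has roughness exponent $\zeta$, as in [5].

**Growth of a crack.** A crack occupies $I=[-x,y]$, of length $t=x+y$. Its slip solves $(-\partial_r^2)^{1/2}u=f$ on $I$ and vanishes outside. Define on $I$

$$\psi_I=\sqrt{(r+x)(y-r)},\qquad w_+=\frac{r+x}{\sqrt t\,\psi_I},\qquad w_-=\frac{y-r}{\sqrt t\,\psi_I}.$$

The total slip and the stress intensity factors at the right and left tips are

$$S(I)=\int f\psi_I,\qquad K_\pm(I)=\int f w_\pm ,\tag{2}$$

where a factor $\sqrt{2/\pi}$ is omitted from $K_\pm$. A superscript $\eta$ denotes the contribution of the disorder. The load contributes $\frac\pi8\epsilon t^2$ to $S$ and $\frac\pi2\epsilon\sqrt t$ to $K_\pm$.

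A *path* is a continuous increasing family of intervals $I_t$, labelled by their length. It is a *$\kappa$-path* if tips advance only with $K\ge\kappa$. Precisely, $K_+\ge\kappa$ on the support of $dy_t$, and $K_-\ge\kappa$ on the support of $dx_t$.

Fix $0\le K_{\min}\le K_{\max}$. An *event* is a $K_{\min}$-path that starts from the notch $[-A_0/2,A_0/2]$, and either continues forever or ends at $t=A$ with $K_\pm\le K_{\max}$. This covers Griffith's criterion with any toughness profile between the two bounds, whatever the relative speeds of the tips. The theorems hold for every such choice. One example is the *greedy* event. It advances each tip in turn until its $K$ falls to $K_{\min}$, and stops if these steps converge.

**Three identities.** Rice's weight-function formula [15] and differentiation of (2) give

$$du=\tfrac1\pi\,(K_+w_+\,dy+K_-w_-\,dx),\tag{3}$$

$$dS=\tfrac12\sqrt t\,(K_+\,dy+K_-\,dx),\tag{4}$$

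$$\partial_xK_+=K_-/2t,\qquad \partial_yK_-=K_+/2t.\tag{5}$$

By (3), slip never decreases during an event. By (4), for any disorder,

$$S(I_t)-S(I_{A_0})\ge\tfrac13K_{\min}\,(t^{3/2}-A_0^{3/2}).\tag{6}$$

A crack with positive toughness therefore has $d_f\ge3/2$, so (1) cannot hold for $\zeta<1/2$. Equation (5) gives a no-passing rule like Middleton's [16].

**Lemma 1.** *A $\kappa$-path from the seed with $\kappa>K_{\max}$ stays inside the final interval of any avalanche.*

Below, $c$ and $C$ denote positive constants that may change from line to line. The seed is fixed except in statements about $A_c$, and $\epsilon\downarrow0$ wherever $\epsilon$ is not zero.

**Rough interfaces.**

**Theorem 1.** *Let $1/2<\zeta<1$. There is an exponent $\theta\in[1-\zeta,\infty)$, depending only on $\zeta$, with the following properties.*

*(a) At $\epsilon=0$, $\Phi(a)=a^{-\theta+o(1)}$. Given $A\ge a$, $\ln S(I_a)/\ln a\to1+\zeta$ in probability. The final slip obeys $\mathbb P(S\ge s)=s^{-\theta/(1+\zeta)+o(1)}$.*

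*(b) $\Pi=\epsilon^{\theta/(1-\zeta)+o(1)}$.*

*(c) Let $A_c=\epsilon^{-1/(1-\zeta)}$. Then $\Pi\to0$ if $A_0/A_c\to0$, and $\Pi\to1$ if $A_0/A_c\to\infty$.*

*(d) $\mathbb P(A\ge a)=a^{-\theta+o(1)}$ uniformly for $a\le A_c$. For $a\ge A_c$,*

$$\mathbb P(a\le A<\infty)\le C\exp[-c(a/A_c)^{2(1-\zeta)}].$$

This proves (1). It also proves that the distribution is bimodal, with a power law cut off at $A_c$ and a separate weight $\Pi$ of runaways. Writing $\Pi\sim\epsilon^\beta$, we obtain two further relations:

$$\tau=1+\frac{\theta(\zeta)}{1+\zeta}\ \ge\ \frac2{1+\zeta},\qquad \beta=(\tau-1)\,\frac{1+\zeta}{1-\zeta}\ \ge\ 1.\tag{7}$$

Toughness drops out because the fluctuations of $K$ grow as $t^{\zeta-1/2}$. The bound on $\theta$ comes from the fundamental martingale of fractional Brownian motion [17], which we show is bounded below while the crack grows.

**Uncorrelated disorder.** This case arises without tuning. After a system-spanning crack, each block carries its own sliding friction. If sliding redraws that friction independently, the next event meets independent stress drops.

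Choose $\eta_*>0$ with $\mathbb P(\eta_j\ge\eta_*)>0$, and assume $\frac\pi2\eta_*\sqrt{A_0}>K_{\max}$ so that the seed can grow. Let $\varpi=2\int_0^1(1-s^4)^{-1/2}ds$.

**Theorem 2.** *Let the $\eta_j$ be independent.*

*(a) At $\epsilon=0$,*

$$\ln\Phi(a)=-(1+o(1))\,\frac{\ln^3a}{3\varpi^2}.\tag{8}$$

*Given $A\ge a$, with probability tending to one,*

$$(\sqrt2/3-o(1))\ln a\le S(I_a)/a^{3/2}\le\ln^{3/2}a .$$

*(b) $\ln\Pi=-(1+o(1))\,8\ln^3(1/\epsilon)/(3\varpi^2)$.*

*(c) Let*

$$A_c=\frac{32}{\pi^2}\,\frac{\ln^2(1/\epsilon)}{\epsilon^2}.\tag{9}$$

*For every $\delta>0$, $\Pi\to0$ if $A_0\le(1-\delta)A_c$, and $\Pi\to1$ if $A_0\ge(1+\delta)A_c$.*

None of these constants depends on the toughness or on the law of $\eta$. In particular, the power law fails even at zero toughness.

The mechanism is as follows. The field $K^\eta$ is logarithmically correlated, and its minima at scale $t$ have depth $\sqrt2\ln t$. A tip must cross all of them, so disorder acts as a toughness $\sqrt2\ln t$. Balancing this against $\frac\pi2\epsilon\sqrt t$ gives (9). At threshold, the crack needs a rare large-scale excess of stress instead. The cheapest excess is $\ln|r|/(\varpi\sqrt{|r|})$, and its cost is (8).

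This is a form of entropic repulsion [18], which has also been studied for stationary fields [19]. A related divergence of persistence exponents is known for the Riemann–Liouville process [20]. The additional difficulty here is that the disorder selects the path of the two tips.

**Smooth interfaces.**

**Theorem 3.** *Let $0<\zeta<1/2$ and $K_{\min}>0$.*

*(a) For large $a$, $\ ca^{1-2\zeta}\le-\ln\Phi(a)\le Ca^{1-2\zeta}\ln a$.*

*(b) $-\ln\Pi=\epsilon^{-2(1-2\zeta)+o(1)}$.*

*(c) $\Pi\to0$ if $A_0\le c\epsilon^{-2}$, and $\Pi\to1$ if $A_0\ge C\epsilon^{-2}\ln(1/\epsilon)$.*

**The threshold.** Our upper bounds concern the existence of a $K_{\min}$-path, which is monotone in $\epsilon$. So is the condition used for each lower bound. In all three regimes, therefore, $\Pi=0$ for $\epsilon\le0$ and $\Pi>0$ for $\epsilon>0$. The threshold is exactly $\sigma^*$, as argued in [5], and

$$\nu=\max\{2,\ 1/(1-\zeta)\}.\tag{10}$$

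## 3 Testing the theory

**Published exponents.** We report no new simulations. The table compares our results with the inertial model of [5].

| Exponent | Theorem 1 with $\zeta=0.60$ | Theorem 2 | Measured in [5] |
|---|---|---|---|
| $\zeta$ | input | $1/2$ | $0.60\pm0.08$ |
| $d_f$ | $1.60$ | $3/2$, with logarithms | $1.60\pm0.09$ |
| $\nu$ | $2.5$ | $2$, with logarithms | $2.25\pm0.77$ |
| $\tau$ | $\ge1.25$ | no power law | $1.77\pm0.25$ |

The data agree with Theorem 1. The measured roughness lies above $1/2$, as crack-like power-law avalanches require. Overdamped depinning has $\zeta\approx0.39$ [21], and its avalanches are indeed not single cracks: they consist of disconnected clusters [22].

The data do not clearly exclude Theorem 2 either. The measured $\zeta$ and $d_f$ are little more than one error bar from $1/2$ and $3/2$, and the logarithms raise the apparent $d_f$ and $\nu$. Our formulas are asymptotic, so this comparison is only indicative.

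**A discriminating measurement.** On logarithmic axes, $\Pi(\epsilon)$ tends to a straight line under Theorem 1. Its slope is fixed by (7), and the central values of [5] give $\beta\approx3$. Under Theorem 2 the curve steepens indefinitely.

Equivalently, test $N$ seeds in independent samples. The first runaway occurs when $N\Pi\approx1$. This gives $\epsilon=N^{-1/\beta+o(1)}$ for a rough interface, and

$$\ln(1/\epsilon)\simeq(3\varpi^2\ln N/8)^{1/3}$$

for uncorrelated disorder. In the second case the overstress needed for rupture decays more slowly than any power of $N$.

## 4 Conclusion & perspective

**Summary.** For a crack in a random stress field, the static scaling theory of [5] is exact when $\zeta>1/2$, and it is supplemented by (7). It fails when $\zeta<1/2$ and the toughness is positive. At $\zeta=1/2$ it is replaced by the universal laws (8) and (9).

**Geophysical data.** Within this model, an asymptotic Gutenberg–Richter law requires long-range positive correlations of the stress drop. Independent heterogeneities cannot produce one. They instead give an apparent fracture energy that grows as the squared logarithm of rupture length.

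**Future works.** We have not computed $\theta(\zeta)$, nor treated durations or two-dimensional interfaces. We also take $\zeta$ as given. Whether stress waves generate a roughness above $1/2$ remains open. Our results show that this question decides whether crack-like avalanches are truly critical.

## A Details of the model

**Proof of Lemma 1.** Let the seed be $(x_0,y_0)$ and let the avalanche end at $(x_A,y_A)$. For $y_0<y\le y_A$, record the value of $x$ at which each of the two paths first reaches $y$, and let $X(y)$ be the smaller. Set $X(y_0)=x_0$, and define $Y(x)$ symmetrically. Both functions are nondecreasing. Moreover $K_+(X(y),y)\ge0$ for $y>y_0$, and $K_-(x,Y(x))\ge0$ for $x>x_0$.

Let $D$ be the set of points of $[x_0,x_A]\times[y_0,y_A]$ with $x\ge X(y)$ and $y\ge Y(x)$. If $(x,y)\in D$, the segments joining it to $(X(y),y)$ and to $(x,Y(x))$ lie in $D$.

Let $n(t)$ be the supremum over $D\cap\{x+y\le t\}$ of the negative parts of $K_+$ (where $y>y_0$) and $K_-$ (where $x>x_0$). Integrating (5) along these segments gives $n(t)\le\int_{A_0}^t n(t')\,dt'/2t'$. Gronwall's inequality yields $n=0$.

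Suppose the $\kappa$-path leaves the rectangle, say through $y=y_A$ at $x=x^*$. Then $K_+(x^*,y_A)\ge\kappa$. The segment from there to $(x_A,y_A)$ lies in $D$, so (5) gives $K_+(x_A,y_A)\ge\kappa>K_{\max}$. This contradicts arrest. ∎

**Bounding $K$.** At distance $\rho$ from the tip, the weight is the decreasing function $w(\rho)=\rho^{-1/2}(1-\rho/t)^{1/2}$. If $\bar B$ is the primitive of $\eta$, then

$$K_+^\eta=\int_0^t[\bar B(y)-\bar B(y-\rho)]\,|w'(\rho)|\,d\rho.\tag{A1}$$

If the bracket is bounded in modulus by a nondecreasing $\omega(\rho)$, with $\omega(\rho)=o(\sqrt\rho)$ at 0, then

$$|K_+^\eta|\le\int_0^t\rho^{-1/2}\,d\omega(\rho).\tag{A2}$$

The left tip is symmetric. Since $\psi_I$ has total variation $t$, we also have

$$|S^\eta(I)|\le t\,\max_I|\bar B|.\tag{A3}$$

**Shifting a Gaussian field.** Adding $h$ to the noise $dB/dr$ changes the probability of any event from $p$ to $p_h$, with

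$$\left|\sqrt{-\ln p_h}-\sqrt{-\ln p}\right|\le\|h\|/\sqrt2,\qquad \|h\|^2\propto\int|\hat h(k)|^2|k|^{1-2\chi}dk.\tag{A4}$$

This follows from the Cameron–Martin formula and Hölder's inequality [23].

Let $\varphi$ be smooth, with $1_{[-1,1]}\le\varphi\le1_{[-2,2]}$. Then $\|\varphi(\cdot/\ell)\|=C\ell^\chi$. Define

$$h_a(r)=\sum_{1\le2^n\le4a}2^{-n/2}\varphi(r/2^n).$$

With or without averaging over blocks, $h_a$ adds at least $c$ to $K_\pm(I)$ whenever $0\in I$ and $1\le|I|\le a$. For $\chi<1/2$ we have $\|h_\infty\|<\infty$. For $\chi>1/2$ we have $\|h_a\|\le Ca^{\chi-1/2}$.

## B Rough interfaces: proof of Theorem 1

**The scale-invariant field.** Put $H=\zeta-1/2$ and fix $\gamma\in(1/2,\zeta)$. Replacing $\bar B$ by $B$ in (A1) defines a field $\tilde K_\pm$. It is the locally uniform limit of the fields obtained by mollifying $B$. It is therefore continuous and obeys (5) in integrated form. It is stationary, and $\tilde K(\lambda\,\cdot)$ has the law of $\lambda^H\tilde K$.

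The $\gamma$-Hölder seminorm of $B$ has Gaussian tails. Apply (A2) to $\bar B$ with $\omega\propto\rho^\gamma$, and to $\bar B-B$ with $\omega\propto\min(\rho^\gamma,1)$. Taking maxima over $I\subset[-a,a]$, we get

$$\mathbb P(\max|K^\eta_\pm|>\lambda a^H)\le Ce^{-c\lambda^2},\tag{B1}$$

$$\mathbb P(\max|K_\pm^\eta-\tilde K_\pm|>\ln a)\le Ca\,e^{-c\ln^2a}.\tag{B2}$$

All the variables $K^\eta_\pm(I)$ and $\tilde K_\pm(I)$ have nonnegative covariances, because the weights and the kernel $|r-r'|^{-2\chi}$ are nonnegative. By Pitt's theorem [24], events increasing in these Gaussian variables are positively correlated. The existence of a $\kappa$-path is such an event. It is a closed condition, since paths are 1-Lipschitz.

**Existence of the exponent.** Let $q_\kappa(L)$ be the probability that $\tilde K$ admits a $\kappa$-path from $[-1/2,1/2]$ to length $L$. Let $G_\ell$ be the event that $\tilde K_\pm(I)\ge\ell^H$ for all $I\subset[-\ell,\ell]$ with $|I|\ge\ell/2$. Its probability $g$ is independent of $\ell$. It is positive, by shifting with a large multiple of $\varphi$.

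On $G_L$, a 0-path that has reached length $L$ can be continued to $[-L,L]$. A second 0-path may start from there. Scaling and positive correlation give

$$q_0(2LL')\ge g\,q_0(L)\,q_0(L').$$

Hence $g\,q_0(L/2)$ is supermultiplicative, and Fekete's lemma gives $q_0(L)=L^{-\theta+o(1)}$ with $\theta<\infty$. Shifting by a multiple of $h_\infty$ and using (A4) shows that $q_1$ and $q_{-1}$ have the same exponent.

**The bound $\theta\ge\chi$.** Let $v_I=\psi_I^{2\chi-1}$ on $I$, and $M(I)=\int v_I\,dB$. The classical identity behind [17] is

$$\int_I v_I(r')\,|r-r'|^{-2\chi}dr'=\pi/\cos(\pi\chi),\qquad r\in I.$$

For $J\supset I$, it shows that $M(J)-M(I)$ is independent of the noise in $I$. It also gives $\operatorname{Var}M(I)=c|I|^{2\chi}$.

Follow the greedy event for $\tilde K$ from $I_1=[-1/2,1/2]$, with $K_{\min}=K_{\max}=0$. After arrest, continue it by moving the right tip. Each $I_t$ is a stopping set. Apply optional sampling for directed index sets [25] to $\exp(\lambda M-\frac12\lambda^2\operatorname{Var}M)$. It follows that $M(I_t)-M(I_1)$ is a Brownian motion in the time $c(t^{2\chi}-1)$, independent of the noise in $I_1$.

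Next we bound $M$ from below until arrest. Put $\mu_I=(-\partial_r^2)^{1/2}v_I$ on $I$. Dyda's formula [26] gives

$$\mu_{[-1,1]}(r)=\frac{2\Gamma(\chi+\frac12)}{\sqrt\pi\,\Gamma(\chi)}\;{}_2F_1(1,1-\chi;\tfrac12;r^2).$$

Thus $0\le\mu_I\le C\operatorname{dist}(r,\partial I)^{\chi-3/2}$ for $|I|\ge1$.

For smooth noise, reciprocity gives $M(I)=\int\mu_Iu_I$. There is no boundary term, because $u_I$ vanishes as a square root and $\chi>0$. Express $u_I$ by (3), first along concentric intervals up to $I_1$ and then along the given path. The resulting linear identity between $M$ and $K$ survives the removal of the mollification.

Let $Z=\max_{I\subset I_1}|\tilde K_\pm|$. The concentric part obeys

$$|u_{I_1}(r)|\le CZ\int_{2|r|}^1\frac{\sqrt t\,dt}{\sqrt{t^2/4-r^2}}\le CZ\,\psi_{I_1}(r).$$

The remaining part is nonnegative. Since $\int\mu_I\psi_{I_1}\le C$, we obtain $M(I_t)\ge-CZ$ until arrest.

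By the reflection principle, the greedy event reaches length $L$ with probability at most $C\,\mathbb E[Z+|M(I_1)|]\,L^{-\chi}$. By Lemma 1 it does so whenever a 1-path does. Hence $\theta\ge\chi$.

**Return to blocks: upper bound.** Let $\epsilon=0$ and $\max\{A_0,2(\ln a)^{2/H}\}\le\ell\le a$. Outside the event in (B2), a 0-path from the seed to length $a$ is a $-(\ell/2)^H$-path for $\tilde K$. At length $\ell$ it contains $[0,\ell/2]$ or $[-\ell/2,0]$. On $G_\ell$, its first part can be replaced by a path from that fixed interval. Positive correlation gives

$$\mathbb P(\text{a 0-path reaches length }a)\le(2/g)\,q_{-1}(2a/\ell)+Ca\,e^{-c\ln^2a}.\tag{B3}$$

With the smallest allowed $\ell$, this is $a^{-\theta+o(1)}$.

**Return to blocks: lower bound.** For dyadic $\ell'$, consider $G_{\ell'}$ with its inequality replaced by $K^\eta_\pm\ge K_{\max}+1$. This event has probability at least $c$. For large $\ell'$ this follows from (B2), and for the others from making finitely many $\eta_j$ large.

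Take $\ell=(\ln a)^{2/H}$ and intersect $O(\ln\ell)$ such events. We obtain a $(K_{\max}+1)$-path from the seed to $[-\ell,\ell]$ with probability at least $\ell^{-C}$. Continue it by a $(2\ell)^H$-path for $\tilde K$, and use (B2). A $(K_{\max}+1)$-path then reaches length $a$ with probability at least

$$\ell^{-C}q_1(a/2\ell)-Ca\,e^{-c\ln^2a}=a^{-\theta+o(1)}.$$

Lemma 1 gives the same lower bound on $\mathbb P(A\ge a)$ for every $\epsilon\ge0$.

**Geometry of avalanches.** Call a probability negligible if it is smaller than every power of $a$. By (A3), all cracks of length at most $a$ have $S\le a^{1+\zeta}\ln a$, except with negligible probability.

Conversely, suppose $A\ge a$ and $S(I_a)\le a^{1+\zeta-\delta}$. Slip only increases, so

$$\|u_{I_a}\|_1\le S(I_a)+2\|u_{I_{A_0}}\|_1\le2a^{1+\zeta-\delta},$$

again except with negligible probability. The crack contains $[0,a/2]$ or its mirror image; take the first case. Choose $N$ linearly independent smooth functions $\varphi_i$ supported in $(0,1/2)$. Testing the elastic equation against them gives

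$$a^{-\zeta}\left|\int\eta(r)\,\varphi_i(r/a)\,dr\right|\le Ca^{-1-\zeta}\|u_{I_a}\|_1\le Ca^{-\delta}.$$

These $N$ Gaussian variables have a nondegenerate limiting covariance, so this has probability $O(a^{-N\delta})$. Since $N$ is arbitrary, it is negligible. The two bounds on $S$, its monotonicity and the tail of $A$ complete (a).

**Above threshold.** On the scale $A_c$, the load is the shift $\epsilon\varphi(r/2A_c)$, whose norm is constant. By (A4), the upper bound $a^{-\theta+o(1)}$ persists for $a\le A_c$. This proves the first part of (d) and the upper bound in (b). Taking $a=A_c$ in (B3) and shifting shows that $\Pi\to0$ when $A_0/A_c\to0$.

Arrest at length $t\ge A_c$ requires $K^\eta_+\le-\epsilon\sqrt t$, because $\epsilon\sqrt{A_c}\to\infty$. Summing (B1) over dyadic lengths proves the cutoff in (d) and the rest of (c).

The same sum shows that, for a large constant $C$, all intervals containing the origin and longer than $CA_c$ have $K_+>K_{\max}$ with probability at least $1/2$. This event is positively correlated with the existence of a $(K_{\max}+1)$-path to length $CA_c$. Together they force a runaway, which completes (b). ∎

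## C Uncorrelated disorder: proof of Theorem 2

We use Dudley's chaining inequality in the following form [27]. Suppose a process on the unit square has sub-Gaussian increments of scale at most $\Delta|z-z'|^{1/2}$. Then its oscillation exceeds $\lambda\Delta$ with probability at most $Ce^{-c\lambda^2}$.

For linear forms in independent sub-Gaussian variables, the scale is controlled by the $L^2$ distance between the block-averaged weights. Regard $K_+$ as a function of $(y,t)$. Changing $t$ changes $w$ by at most $|\ln(t/t')|^{1/2}$ in $L^2$, since

$$\int_0^\infty\left|(1-\rho/t)_+-(1-\rho/t')_+\right|\frac{d\rho}\rho=|\ln(t/t')|.$$

Changing $y$ by $h$ changes $w$ by at most $4\sqrt h$ in $L^1$. The same bound then holds in $L^2$ after block averaging.

**Depth of the minima.**

**Lemma 2.** *Let the block stresses be independent, centred and uniformly sub-Gaussian, with variances at most $v$. Fix $\delta>0$. For large $L$, except with probability $L^{-c}$, $K_\pm(I)\ge-(\sqrt{2v}+\delta)\ln L$ for all $I\ni0$ with $1\le|I|\le L$.*

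*Proof.* Cover the parameters by $O(L\ln L)$ cells, of unit width in $y$ and dyadic in $t$. By chaining, every cell has oscillation at most $\frac\delta2\ln L$, except with negligible probability.

At a corner of a cell, the block weights satisfy $\sum\bar w_j^2\le\ln L+C$ and $\sum\bar w_j^3\le C$. Hence $\mathbb Ee^{-\lambda K_+}\le CL^{v\lambda^2/2}$ for fixed $\lambda$. With $\lambda=\sqrt{2/v}$, the corner value lies below $-(\sqrt{2v}+\delta/2)\ln L$ with probability at most $CL^{-1-\lambda\delta/2}$. Sum over cells. ∎

**Disorder acts as a toughness.**

**Lemma 3.** *Fix $\delta>0$ and let $0\le\epsilon\le L^{-1/2}\ln L$. For large $L$, except with probability $\exp(-L^c)$, every 0-path containing the origin and running from length $t_1\ge\delta L$ to length $L$ obeys*

$$S(I_L)-S(I_{t_1})\ge\frac{\sqrt2}3\left(L^{3/2}-t_1^{3/2}-C\delta L^{3/2}\right)\ln L.\tag{C1}$$

*Proof.* Fix a large integer $m$. Put $\ell_0=0$ and $\ell_k=\lfloor L^{k/m}\rfloor$. Define

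$$Y(y)=\int_0^{\ell_{m-1}}\eta(y-\rho)\,\rho^{-1/2}d\rho=\sum_{k=1}^{m-1}Y_k(y),$$

where $Y_k$ comes from $\ell_{k-1}<\rho\le\ell_k$. Tile the line by windows $W$ of length $\ell_{m-2}$. Call $W$ *good* if the minimum of $Y$ on $W$ lies at least $(\sqrt2-\delta)\ln L$ below its average on $W$.

*Step 1: a window is good with probability tending to one.* We use Kistler's multiscale second moment method [28]. At integer $y$, the $Y_k$ are independent, with variance $m^{-1}\ln L+O(1)$. For $k\ge2$ their weights tend to zero, so the Gärtner–Ellis theorem gives

$$p_k:=\mathbb P\left(Y_k\le-\sqrt2\,(1-\tfrac1m)\tfrac1m\ln L\right)=L^{-(1-1/m)^2/m+o(1)}\ge L^{-1/m}.$$

Let $N$ count the integers in $W$ where these inequalities hold for all $2\le k\le m-4$, and let $p$ be the product of those $p_k$. Points farther apart than $\ell_{m-4}$ are independent.

At a distance in $(\ell_{k-1},\ell_k]$, the levels below $k$ at the right point are independent of all levels at the left point. The joint probability is then at most $p^2L^{(m-3-k)/m}$. The bound with $k=1$ also covers coincident points. Thus

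$$\frac{\mathbb EN^2}{(\mathbb EN)^2}\le1+C\sum_{k=1}^{m-4}\frac{\ell_k}{\ell_{m-2}}L^{(m-3-k)/m}=1+O(L^{-1/m}),$$

and $N\ge1$ with probability tending to one.

By a union bound, the four omitted levels contribute at most $Cm^{-1/2}\ln L$ at every integer of $W$, with probability tending to one. The average of $Y$ has mean zero and variance $O(\ln L)$. Taking $m$ large proves the claim.

*Step 2: most windows are good.* Windows more than $\ell_{m-1}$ apart are independent. Split the windows in $[0,L]$ into independent classes, each with about $L^{1/m}$ members. By Hoeffding's inequality, bad windows have total length at most $\delta L$, except with probability $\exp(-L^c)$.

*Step 3: $K_+-Y$ varies slowly.* For $t\ge\delta L$, the weight of $K_+^\eta-Y$ has supremum and total variation $O(\ell_{m-1}^{-1/2})$. The squared $L^2$ distance between two such weights is therefore at most

$$C\left(|y-y'|/\ell_{m-1}+|\ln(t/t')|\right).$$

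This is $O(L^{-1/m})$ when $|y-y'|\le\ell_{m-2}$ and $|t-t'|\le2\ell_{m-1}$. Over the same range, the contribution of the load changes by $o(1)$. By chaining and a union bound, $K_+-Y$ varies by at most 1 over every such range, except with probability $\exp(-L^c)$.

*Step 4: integration along a path.* Suppose the right tip crosses a good window while the left tip advances by less than $\ell_{m-1}$. At the minimum of $Y$ we have $K_+\ge0$. By Step 3, the average of $K_+$ over the crossing is at least $(\sqrt2-\delta)\ln L-1$.

The left tip advances farther than this during at most $L/\ell_{m-1}$ crossings, whose total length is $o(L)$. On these, on bad windows and on incomplete windows, we use $K_+\ge0$. Treating the left tip in the same way gives, for every $t\in[t_1,L]$,

$$\int_t^L(K_+dy+K_-dx)\ge\sqrt2\,(L-t-C\delta L)\ln L.$$

Inserting this in (4) and integrating by parts proves (C1). ∎

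**Upper bound on the probability.** Let $0\le\epsilon\le a^{-1/2}$, and suppose a 0-path reaches length $a$. Consider the lengths $t_n=e^{n\delta}$ in $[a^\delta,a]$, and translate each $I_{t_n}$ by less than one to an interval $J_n$ with integer left end.

Apply Lemma 3 at $L=t_n$, starting from length $\delta t_n$, where $S$ is at least its value on the seed. Except with probability $\exp(-a^c)$, the seed value is at least $-t_n$, and $|\eta_j|\le t_n^{1/4}$ for $|j|\le t_n+2$. The translation then changes $S^\eta$ by at most $t_n^{5/4}$, and the load contributes at most $t_n^{3/2}$. Hence, for all $n$,

$$S^\eta(J_n)\ge(1-C\delta)\frac{\sqrt2}3\,t_n^{3/2}\ln t_n .$$

There are only $\exp(O(\ln^2a))$ possible sequences $(J_n)$. Fix one and set $\Psi=\delta\sum_nt_n^{-3/2}(\ln t_n)\,\psi_{J_n}$. Summing the inequalities gives

$$\int\eta\Psi\ge(1-C\delta)\frac{\sqrt2}9\ln^3a.\tag{C2}$$

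By the Hardy–Littlewood rearrangement inequality, each overlap $\int\psi_{J_n}\psi_{J_k}$ is largest for concentric intervals. So $\|\Psi\|_2\le\|\Psi^*\|_2$, where $\Psi^*$ is the same sum with all intervals centred at the origin. For $1\le|r|\le a$,

$$\Psi^*(r)\le(1+C\delta)\int_{2|r|}^\infty t^{-5/2}\ln t\,\sqrt{t^2/4-r^2}\,dt\le(1+C\delta)\,\frac{\varpi}{3\sqrt2}\,\frac{\ln|r|+C}{\sqrt{|r|}}.$$

Here we used $\int_2^\infty t^{-5/2}\sqrt{t^2/4-1}\,dt=2^{-5/2}\mathrm B(\frac14,\frac32)=\varpi/(3\sqrt2)$. Also, both $\Psi$ and $\Psi^*$ are bounded by $Ca^{-\delta/2}\ln a$, which tends to zero. Consequently

$$\|\Psi\|_2^2\le(1+C\delta)\,\frac{\varpi^2}{27}\ln^3a,\qquad \ln\mathbb Ee^{\lambda\int\eta\Psi}\le(1+o(1))\tfrac12\lambda^2\|\Psi\|_2^2$$

for fixed $\lambda$. Chernoff's bound with $\lambda=3\sqrt2/\varpi^2$ shows that (C2) has probability at most

$$\exp\left[-(1-C\delta)\,\frac{\ln^3a}{3\varpi^2}\right].$$

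The union over sequences does not affect this rate. Letting $\delta\to0$ gives the upper bound in (8). Taking $a=\epsilon^{-2}$ gives the upper bound in (b).

**Lower bound on the probability.** Define

$$V(z)=\int_{-1}^1|s-z|^{-1/2}(1-s^2)^{-1/2}ds,\qquad|z|\le1.$$

The substitution $s=z+(1-z)\sin^2\alpha$ gives $V(z)=U(z)+U(-z)$, where

$$U(z)=2\int_0^{\pi/2}(1+\sin^2\alpha+z\cos^2\alpha)^{-1/2}d\alpha .$$

Since $U$ is convex, $V(z)\ge V(0)=2\varpi$. As $w_++w_-=\sqrt t/\psi_I$, every interval containing the origin satisfies

$$\int|r|^{-1/2}(w_++w_-)\,dr\ge2\sqrt2\,\varpi.\tag{C3}$$

Restricting the integral to $|r|\ge\rho_0t$ gives continuous functions of $z$ that increase to $\sqrt2\,V$ as $\rho_0\downarrow0$. By compactness, (C3) survives this restriction with an arbitrarily small loss, uniformly in the interval.

Fix $\delta>0$, then a small $\rho_0$, then a large $R$. Define a product measure $Q$ as follows:

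- for $|j|\le R$, condition on $\eta_j\ge\eta_*$;
- for $R<|j|\le a+1$, tilt the law by $e^{h_j\eta_j}$, with $h_j=(1+\delta)\ln|j|/(\varpi\sqrt{|j|})$;
- leave the other blocks unchanged.

As $R\to\infty$, the tilted variables have mean $(1+o(1))h_j$ and variance $1+o(1)$. They remain uniformly sub-Gaussian.

Under $Q$, intervals containing the seed with $t\le R$ have $K_\pm>K_{\max}$, by the assumption on $A_0$. For $R<t\le a$, replace the conditioned blocks by their lower bound $\eta_*$. The mean stress is then nonnegative, and for $\rho_0t\le|r|\le t$ it is at least $(1+\delta/2)\ln t/(\varpi\sqrt{|r|})$. By (C3), it contributes at least $(1+\delta/4)\,2\sqrt2\ln t$ to $K_++K_-$.

Apply Lemma 2 to the centred part and sum over dyadic lengths above $R$. With $Q$-probability at least $1-\delta$, every interval containing the seed with $t\le a$ has $K_++K_->2K_{\max}$. Call this event $E$. It forces $A\ge a$.

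The relative entropy of $Q$ with respect to $\mathbb P$ is

$$\mathcal H=(1+o(1))\tfrac12\sum_jh_j^2=(1+o(1))(1+\delta)^2\,\frac{\ln^3a}{3\varpi^2}.$$

The entropy inequality $\ln\mathbb P(E)\ge-(\mathcal H+\ln2)/Q(E)$ completes (8).

For (b), take $a=\epsilon^{-2-\delta}$. Beyond this length the load contributes more than $2\ln t$ to $K_\pm$. By Lemma 2, the same construction then excludes arrest at every length.

**Geometry of avalanches.** The lower bound on $S(I_a)$ in (a) is Lemma 3, whose failure probability is much smaller than $\Phi(a)$.

For the upper bound, translate $I_a$ to an integer left end as before. Since $\|\psi_I\|_2^2=a^3/6$, Chernoff's bound and a union over $O(a)$ positions show that $S(I_a)>a^{3/2}\ln^{3/2}a$ has probability at most $\exp[-(3-o(1))\ln^3a]$. This too is much smaller than $\Phi(a)$.

**Nucleation size.** Equation (9) gives $\frac\pi2\epsilon\sqrt{A_c}=(1+o(1))\sqrt2\ln A_c$. If $A_0\ge(1+\delta)A_c$, Lemma 2 on dyadic lengths shows that, with probability tending to one, no interval containing the seed can arrest.

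If $A_0\le(1-\delta)A_c$, a runaway must grow from $t_1=(1-\delta)A_c$ to $L=(1-\delta/2)A_c$. By (A3) and Kolmogorov's maximal inequality, the gain in slip is at most

$$\tfrac\pi6\,\epsilon\sqrt L\,(L^{3/2}-t_1^{3/2})+O_{\mathbb P}(L^{3/2}).$$

Here $\frac\pi6\epsilon\sqrt L=(\sqrt{1-\delta/2}+o(1))\frac{\sqrt2}3\ln L$. This contradicts (C1), applied with a sufficiently small parameter. Hence $\Pi\to0$. ∎

## D Smooth interfaces: proof of Theorem 3

**Upper bounds.** Suppose a $K_{\min}$-path reaches a length $a\ge2A_0$. Equations (6) and (A3) give

$$2a\max_{|r|\le a}|\bar B(r)|+\tfrac\pi8\epsilon a^2\ge cK_{\min}a^{3/2}.$$

For $a\le c\epsilon^{-2}$, this forces $\max|\bar B|\ge c\sqrt a$. That maximum has Gaussian tails on the scale $a^\zeta$, so the probability is at most $C\exp(-ca^{1-2\zeta})$. This proves the upper bounds on $\Phi$ and $\Pi$, and the first part of (c).

**Lower bounds.** Let $Z_L$ be the maximum of $|B(i)-B(j)|/|i-j|^\zeta$ over distinct integers in $[-L-1,L+1]$. A union bound gives

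$$\mathbb P(Z_L>\lambda\sqrt{\ln L})\le CL^{2-\lambda^2/2}.$$

Apply (A2) with $\omega=CZ_L\min(\rho,\rho^\zeta)$. The integral converges because $\zeta<1/2$, so $|K^\eta_\pm|\le CZ_L$ on all intervals in $[-L,L]$.

Now sum over dyadic $L$. With probability at least $1/2$, every interval containing the origin has $K^\eta_\pm\ge-C\sqrt{\ln(t+2)}$. If only $t\ge A_0$ is required, this probability tends to one as $A_0\to\infty$. The load exceeds this bound, plus $K_{\max}$, once $t\ge C\epsilon^{-2}\ln(1/\epsilon)$. This proves the rest of (c).

Finally, shift the noise by $C\sqrt{\ln a}\;h_a$. On the event of probability $1/2$, this excludes arrest at all lengths up to $a$. The shift has squared norm at most $Ca^{1-2\zeta}\ln a$, so (A4) completes (a). Taking $a=C\epsilon^{-2}\ln(1/\epsilon)$ excludes arrest at every length and completes (b). ∎
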